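\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cH{\mathcal{H}}
\newcommand\cW{\mathcal{W}}
\newcommand\cK{\mathcal{K}}
\newcommand\one{\mathbf{1}}
\newcommand\e{\epsilon}
\newcommand\uc{\underline{c}}
\newcommand\oc{\overline{c}}
\newcommand\ug{\underline{\gamma}}
\newcommand\og{\overline{\gamma}}

\title{Liouville Type Property and Sharp Spreading Speed Criteria for KPP Equations
in Periodic Media with Non-localized Spatial Inhomogeneity}
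\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study KPP equations
$$
u_t=\cA u+uf(t,x,u),\quad x\in\RR^N\ \text{or}\ \ZZ^N,
$$
with random, nonlocal, or discrete dispersal, where $f$ is a time periodic perturbation of a time and space
periodic function $f_0$. Kong and Shen showed that perturbations vanishing at spatial infinity preserve the
Liouville type property and the spreading speeds. We replace decay by a one-sided condition on averages. Under
this condition we prove the Liouville type property and give a necessary and sufficient condition for a positive
spreading speed to be preserved. When distant balls of radius $R$ contain $o(R)$ favorable defects, we compute
the upper spreading speed exactly and determine when a spreading speed exists. For integrably decaying
perturbations of media that spread in all directions, we show that the perturbed and unperturbed solutions stay
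within a constant factor of each other.

\section{Introduction}

This paper concerns the KPP type dispersal equation
\begin{equation}
\label{main-eq}
u_t=\cA u+uf(t,x,u),\quad x\in\cH,
\end{equation}
regarded as a perturbation of a time and space periodic equation
\begin{equation}
\label{periodic-eq}
u_t=\cA u+uf_0(t,x,u),\quad x\in\cH.
\end{equation}
Either $\cH=\RR^N$ and
$$
\cA u=d\Delta u\quad\text{or}\quad (\cA u)(x)=d\Big(\int_{\RR^N}\kappa(y-x)u(y)\,dy-u(x)\Big),
$$
or $\cH=\ZZ^N$ and $(\cA u)(x)=\sum_{|k|=1}d_k(u(x+k)-u(x))$. The rates $d,d_k$ are positive, and $\kappa$ is a
continuous probability density whose support is compact and has the origin in its interior. No symmetry is assumed.
The functions $f,f_0$ decrease in $u$, are negative for large $u$, and have a common period in $t$. After rescaling
time, this period is $1$.

In population dynamics, $u$ is the density of a species and $f$ is its per capita growth rate. The three operators
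describe random, nonlocal, and discrete dispersal. Two basic questions are whether there is a unique positive state
and how fast it invades. For \eqref{periodic-eq} the answers are known. If $u\equiv0$ is linearly unstable, there is
a unique positive periodic solution $u_0^*$ and a spreading speed $c_0^*(\xi)$ in each direction $\xi$ (see
\cite{Fre}, \cite{RaSh}, \cite{RaShZh}, \cite{Wei}). Kong and Shen \cite{KoSh} proved that these conclusions persist
for \eqref{main-eq}, with the same speeds, when $f-f_0\to0$ as $|x|\to\infty$.

A habitat may contain infinitely many defects of fixed strength, and our aim is to decide which of these
inhomogeneities change the speed. We assume only that suitable averages of translates of $f(\cdot,\cdot,0)$ are
almost as large as $f_0(\cdot,\cdot,0)$ (see (H2)). This allows arbitrary favorable defects, together with
unfavorable defects of any bounded strength on a set of uniform density zero. The results are as follows.

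\medskip
\noindent$\bullet$ (Liouville type property) {\it Equation \eqref{main-eq} has exactly one bounded entire solution
with positive infimum. It is time periodic and exponentially stable (Theorem \ref{positive-thm}).}

\medskip
\noindent$\bullet$ (Criterion for preservation of the speed) {\it Spreading is never slower than for
\eqref{periodic-eq}. A positive speed $c_0^*(\xi)$ is preserved if and only if one growth exponent of the linearized
equation has its periodic value (Theorem \ref{criterion-thm}).}

\medskip
\noindent$\bullet$ (Sparse defects) {\it If distant balls of radius $R$ contain $o(R)$ favorable defects, the upper
spreading speed is an explicit function of the Dirichlet growth rates at infinity. These rates also decide whether
the speed is unchanged, is larger, or does not exist (Theorem \ref{sparse-thm}). The order $o(R)$ is optimal.}

\medskip
\noindent$\bullet$ (Spreading features) {\it When all speeds are positive and preserved, so is the asymptotic shape.
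If moreover $f-f_0$ decays integrably, the solutions of \eqref{main-eq} and \eqref{periodic-eq} with the same initial
value are comparable uniformly in space and time (Theorem \ref{feature-thm}).}

\medskip
Theorems \ref{criterion-thm} and \ref{sparse-thm} are the main results. Apart from \cite{KoSh}, the closest work is
that of Berestycki and Nadin \cite{BeNa1}, \cite{BeNa2} on random dispersal (see also \cite{BeHaNa}). They bound the
spreading in general media from both sides by generalized principal eigenvalues, and show that the bounds agree in
several classes, including almost periodic and uniquely ergodic media. Liang and Zhou \cite{LiZh1}, \cite{LiZh2}
obtained such bounds for discrete and nonlocal dispersal in one dimension. The inequalities in Theorem
\ref{criterion-thm}(1) are of the same kind and overlap with these works. Bounds that differ, however, do not tell
whether the speed changes or whether it exists. To our knowledge, the necessity part of Theorem \ref{criterion-thm}
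and the formula and trichotomy of Theorem \ref{sparse-thm} are new even for $\cA=\partial_x^2$. Nonexistence of a
spreading speed was shown earlier for slowly varying media in \cite{GaGiNa}.

Uniqueness of uniformly positive solutions is treated in \cite{BeHaNa} and \cite{KoSh}. For bounded steady states of
elliptic equations see \cite{BeHaRo} and the sharp dimension threshold of Rossi and Tough \cite{RoTo}. The effect of
the decay rate of $f-f_0$ on the front position was studied by Ducrot \cite{Duc} for $\cA=\Delta$ and homogeneous
$f_0$. See also \cite{Gil} for asymptotically periodic media on the line.

Several ideas used below come from elsewhere. The Feynman--Kac approach, and the observation that a favorable region
can be invaded ahead of the front, are in Freidlin's book \cite{Fre}. Related effects occur in shifting environments
\cite{GiGiMa}, \cite{LaYu}. The threshold $2$ and the number $\gamma/\sqrt{\gamma-1}$ of Example \ref{bump-ex} appear
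in \cite{NoRoRyZl}, where they govern transition fronts in the presence of a single defect (see \cite{LiXuZhZh} for
an almost periodic counterpart). Lemma \ref{loop-lm} is analogous to the description by Klaus \cite{Kla} of the
essential spectrum for sparse bumps. Proposition \ref{harnack-prop}(2) adapts the classical convexity of principal
eigenvalues in the potential, and Lemma \ref{cramer-lm} follows the subadditive proof of Cram\'er's theorem
\cite[Section 6.1]{DeZe}.

Section 2 contains the hypotheses, the main results, and examples. Section 3 develops the estimates needed later.
Time periodic positive solutions are treated in section 4 and spreading speeds in section 5.

\section{Notation, Hypotheses, Definitions, and Main Results}

We fix the setting first and then state the theorems.

\subsection{Notation, hypotheses, and definitions}

We write $\|\cdot\|$ for the supremum norm and $B_R(x)=\{y\in\cH\,|\,|y-x|\le R\}$. Let $X^+$ be the set of bounded,
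uniformly continuous, nonnegative functions on $\cH$. For $\xi\in S^{N-1}$, let $X^+(\xi)$ consist of those
$u_0\in X^+$ which are bounded below by a positive constant for $x\cdot\xi\ll-1$ and vanish for $x\cdot\xi\gg1$.
Let $\Gamma=l_1\ZZ\times\cdots\times l_N\ZZ\subset\cH$ be the lattice of spatial periods, and put
$$
Q_k=k+\Big(\cH\cap\prod_{i=1}^N[0,l_i)\Big)\quad(k\in\Gamma),\qquad r_0=(l_1^2+\cdots+l_N^2)^{1/2}.
$$
The sets $Q_k$ are called cells. Put $a=f(\cdot,\cdot,0)$ and $a_0=f_0(\cdot,\cdot,0)$. The favorable and
unfavorable defects of strength more than $\e$ are
$$
D_\e^\pm=\Big\{k\in\Gamma\,\Big|\,\sup_{\RR\times Q_k}\pm(a-a_0)>\e\Big\}.
$$

\noindent{\bf (H0)} {\it $f$ is $1$-periodic in $t$, and $f<0$ for $u\ge M_0$, where $M_0>0$. On each set
$\RR\times\cH\times[0,M]$, the functions $f$ and $f_u$ are bounded and uniformly continuous, and $\sup f_u<0$.
The function $f_0$ has the same properties and is $\Gamma$-periodic in $x$.}

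\medskip
\noindent{\bf (H1)} {\it $f-f_0\to0$ as $|x|\to\infty$, uniformly for bounded $(t,u)$.}

\medskip
\noindent{\bf (H2)} {\it For every $\e>0$ there are $y_1,\dots,y_m\in\cH$ such that
$$
\frac1m\sum_{j=1}^m a(t,x+y_j)\ge a_0(t,x)-\e\quad\forall\,(t,x)\in\RR\times\cH.
$$}

\noindent{\bf (H3)} {\it For the direction $\xi$ under consideration and every $\e>0$,
$$
\lim_{R\to\infty}\frac1R\limsup_{x\cdot\xi\to\infty}\#\big(D_\e^+\cap B_R(x)\big)=0.
$$}

Conditions (H0) and (H1) are the hypotheses of \cite{KoSh}, with (H0) written in the form used in the proofs there.
Condition (H2) holds whenever
\begin{equation}
\label{density-eq}
\sup_{x\in\cH}\#\big(D_\e^-\cap B_R(x)\big)=o(R^N)\quad\text{as }R\to\infty,\quad\forall\,\e>0,
\end{equation}
as one sees by taking $\{y_j\}=\Gamma\cap B_R(0)$ with $R$ large. In particular, (H1) implies (H2) and (H3).
When $N=1$, both hold as soon as all the sets $D_\e^\pm$ have uniform density zero.

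Solutions are understood in the mild sense, and $u(t,x;u_0)=u(t,x;u_0,f)$ is the solution of \eqref{main-eq} with
initial value $u_0$.

\begin{definition}[Spreading speeds]
The {\rm lower} and {\rm upper spreading speeds} of \eqref{main-eq} in the direction $\xi$ are
\begin{align*}
\uc(\xi)&=\sup\Big\{c\,\Big|\,\liminf_{t\to\infty}\inf_{x\cdot\xi\le ct}u(t,x;u_0)>0\ \ \forall\,u_0\in X^+(\xi)\Big\},\\
\oc(\xi)&=\inf\Big\{c\,\Big|\,\lim_{t\to\infty}\sup_{x\cdot\xi\ge ct}u(t,x;u_0)=0\ \ \forall\,u_0\in X^+(\xi)\Big\}.
\end{align*}
If they agree, their value is the {\rm spreading speed} $c^*(\xi)$.
\end{definition}

For $p\in\RR^N$, let $e^{-p\cdot x}w_p(t,x)$ be the solution of $z_t=\cA z+az$ with initial value $e^{-p\cdot x}$.
Define $w_p^0$ in the same way with $a_0$ in place of $a$, and put
\begin{equation}
\label{lambda-eq}
\lambda_0(p)=\lim_{n\to\infty}\frac1n\ln\|w_p^0(n,\cdot)\|,\qquad
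c_0^*(\xi)=\inf_{\mu>0}\frac{\lambda_0(\mu\xi)}{\mu}.
\end{equation}
The number $\lambda_0(\mu\xi)$ is the principal spectrum point denoted by $\lambda_{\xi,\mu}(a_0)$ in \cite{KoSh}
(see \cite{RaSh}, \cite{RaShZh}). Our proofs use only \eqref{lambda-eq}. Suppose that $\lambda_0(0)>0$, and let
$$
\cW=\{v\in\RR^N\,|\,v\cdot\xi<c_0^*(\xi)\ \ \forall\,\xi\in S^{N-1}\}.
$$
If $c_0^*(\xi)>0$, the infimum in \eqref{lambda-eq} is attained at a unique $\mu^*(\xi)$ (Proposition
\ref{periodic-prop}). We then put
$$
\gamma^*(\xi)=\mu^*(\xi)c_0^*(\xi)=\lambda_0(\mu^*(\xi)\xi),\qquad
\hat c_\xi(\gamma)=\inf_{\mu>0}\frac{\max\{\lambda_0(\mu\xi),\gamma\}}{\mu}.
$$
Finally, let $U_B$ be the time one map of $z_t=\cA z+az$ in a ball $B$, with $z=0$ outside $B$, and let
$$
\gamma_R(x)=\lim_{n\to\infty}\frac1n\ln\|U_{B_R(x)}^n1\|=\inf_{n\ge1}\frac1n\ln\|U_{B_R(x)}^n1\|.
$$
This is the principal Dirichlet growth rate of $B_R(x)$. Both this limit and the one in \eqref{lambda-eq} exist by
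submultiplicativity.

\begin{definition}[Growth exponents at infinity]
For $\xi\in S^{N-1}$ and $\mu>0$, put
\begin{align*}
\Lambda(\xi,\mu)&=\limsup_{L\to\infty}\ \limsup_{n\to\infty}\ \frac1n\ln\sup_{Ln\le x\cdot\xi\le L(n+1)}w_{\mu\xi}(n,x),\\
\og(\xi)&=\sup_{R>0}\ \limsup_{x\cdot\xi\to\infty}\gamma_R(x),\\
\ug(\xi)&=\inf_{0<\theta<1}\ \sup_{R>0}\ \liminf_{x\cdot\xi\to\infty}\ \sup_{|y-x|\le\theta x\cdot\xi}\gamma_R(y).
\end{align*}
\end{definition}

Thus $\og(\xi)$ is the best growth rate of a distant bounded patch, and $\ug(\xi)\le\og(\xi)$ is the best rate
available near every distant point $x$, where nearness is measured on the scale $x\cdot\xi$.

\subsection{Main results}

In all four theorems we assume (H0), (H2), and $\lambda_0(0)>0$.

\begin{theorem}[Time periodic strictly positive solutions]
\label{positive-thm}
\leavevmode
\begin{itemize}
\item[(1)] $($Existence$)$ Equation \eqref{main-eq} has a $1$-periodic solution $u^*$ with $u^*(t,\cdot)\in X^+$
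and $\inf u^*>0$.
\item[(2)] $($Liouville type property$)$ $u^*$ is the only bounded solution on $\RR\times\cH$ with positive infimum.
If $0\in\cW$, then $0$ and $u^*$ are the only bounded, continuous, nonnegative $1$-periodic solutions.
\item[(3)] $($Stability$)$ For $0<\sigma<M$ there are $C,\beta>0$ such that, for any $s\in\RR$ and any solution with
$\sigma\le u(s,\cdot)\le M$,
$$
\|u(t,\cdot)-u^*(t,\cdot)\|\le Ce^{-\beta(t-s)}\|u(s,\cdot)-u^*(s,\cdot)\|\quad\forall\,t\ge s.
$$
\item[(4)] $($Tail property$)$ If $(f-f_0)(t,x_j+x,u)\to0$ as $j\to\infty$, locally uniformly in $(t,x,u)$, then
$u^*(t,x_j)-u_0^*(t,x_j)\to0$ uniformly in $t$.
\end{itemize}
\end{theorem}

\begin{theorem}[Criterion for preservation of the spreading speed]
\label{criterion-thm}
Let $\xi\in S^{N-1}$.
\begin{itemize}
\item[(1)] We have
$$
c_0^*(\xi)\le\uc(\xi)\le\oc(\xi)\le\inf_{\mu>0}\frac{\max\{0,\Lambda(\xi,\mu)\}}{\mu}.
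$$
For $u_0\in X^+(\xi)$ and $c<\uc(\xi)$, $\sup_{x\cdot\xi\le ct}|u(t,x;u_0)-u^*(t,x)|\to0$ as $t\to\infty$.
\item[(2)] Let $c_0^*(\xi)>0$. Then $c^*(\xi)$ exists and equals $c_0^*(\xi)$ if and only if
\begin{equation}
\label{criterion-eq}
\Lambda(\xi,\mu^*(\xi))=\gamma^*(\xi).
\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}[Spreading speeds for sparse defects]
\label{sparse-thm}
Let $c_0^*(\xi)>0$ and assume (H3). Then
$$
\oc(\xi)=\hat c_\xi(\og(\xi))=\inf_{\mu>0}\frac{\max\{\lambda_0(\mu\xi),\og(\xi)\}}{\mu},\qquad
\uc(\xi)\ge\hat c_\xi(\ug(\xi)).
$$
Moreover, exactly one of the following cases occurs.
\begin{itemize}
\item[(1)] $\og(\xi)\le\gamma^*(\xi)$. Then $c^*(\xi)$ exists and equals $c_0^*(\xi)$.
\item[(2)] $\og(\xi)=\ug(\xi)>\gamma^*(\xi)$. Then $c^*(\xi)$ exists and equals $\hat c_\xi(\og(\xi))>c_0^*(\xi)$.
\item[(3)] $\og(\xi)>\max\{\ug(\xi),\gamma^*(\xi)\}$. Then $\uc(\xi)<\oc(\xi)$, so $c^*(\xi)$ does not exist.
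\end{itemize}
\end{theorem}

\begin{theorem}[Spreading features]
\label{feature-thm}
Let $u_0\in X^+\setminus\{0\}$.
\begin{itemize}
\item[(1)] Let $\sigma,r>0$ and $S\subset\cH$ be such that $u_0\ge\sigma$ on $B_r(y)$ for all $y\in S$. For every
compact $\cK\subset\cW$, $u(t,x;u_0)-u^*(t,x)\to0$ as $t\to\infty$, uniformly for $x\in S+t\cK$.
\item[(2)] Suppose that $0\in\cW$, that \eqref{criterion-eq} holds for all $\xi$, and that $u_0$ has compact support.
For every $\e>0$, $u(t,x;u_0)\to0$ as $t\to\infty$, uniformly for $x\notin(1+\e)t\cW$.
\item[(3)] Suppose that $0\in\cW$ and that (H1) holds. Put $M=\max\{M_0,\|u_0\|\}$ and
$\omega(r)=\sup\{|f-f_0|(t,x,u)\,|\,t\in\RR,\ |x|\ge r,\ 0\le u\le M\}$. There is $C>0$ such that
$$
\sup_{x\in\cH}\Big|\ln\frac{u(t,x;u_0,f)}{u(t,x;u_0,f_0)}\Big|\le C+C\int_0^t\omega(r)\,dr\quad\forall\,t>0.
$$
\end{itemize}
\end{theorem}

Under (H1), estimate \eqref{clean-eq} below gives $\Lambda(\xi,\mu)\le\lambda_0(\mu\xi)$. Hence Theorem
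\ref{criterion-thm}(1) contains \cite[Theorem 2.2]{KoSh} whenever $c_0^*(\xi)\ge0$. Example \ref{sign-ex} shows that
this sign condition, which is implicit in the proofs of \cite{KoSh}, cannot be dropped. In case (3) of Theorem
\ref{sparse-thm} we do not compute $\uc(\xi)$.

If $\omega$ is integrable, Theorem \ref{feature-thm}(3) shows that the two solutions tend to zero along exactly the
same sequences $(t_j,x_j)$. Thus logarithmic estimates of the front position for \eqref{periodic-eq}, such as those
of \cite{HaNoRoRy}, \cite{HuWa}, \cite{Sha}, pass to \eqref{main-eq}.

\begin{example}
\label{bump-ex}
Let $\cA=\Delta$, $f_0=1-u$, and $f=1-u+\sum_{j\ge1}b(x-x_j)$. Here $b\in C_c^\infty(\RR^N)$ may change sign,
$\inf_{i\ne j}|x_i-x_j|\to\infty$ as $j\to\infty$, and $\sup_jx_j\cdot\xi=\infty$. Then \eqref{density-eq} and (H3)
hold, $\lambda_0(p)=1+|p|^2$, and $c_0^*=\gamma^*=2$. A distant ball of fixed radius meets at most one bump. By the
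Rayleigh formula, $\og(\xi)$ is therefore the top $\gamma$ of the $L^2$ spectrum of $\Delta+1+b$. If $\gamma\le2$,
the spreading speed is $2$. If $\gamma>2$, then
$$
\oc(\xi)=\frac{\gamma}{\sqrt{\gamma-1}}>2,
$$
however sparse the bumps are. If $\gamma>2$, $N=1$, $\xi=1$, and $x_j$ increases, the spreading speed exists if and
only if $x_{j+1}/x_j\to1$. So it exists for $x_j=j^2$ and not for $x_j=2^j$, although these two equations have the
same limit equations under spatial translations.
\end{example}

\begin{example}
In (H3), $o(R)$ cannot be replaced by $O(R)$. Let $N=2$, $\cA=\Delta$, $\xi=(1,0)$, $f_0=1-u$, and $f=1-u+b(x_2)$,
where $0\not\equiv b\in C_c^\infty(\RR)$ and $0\le b\le1$. Then $\og(\xi)\le\sup a\le2=\gamma^*$. But
$\partial_{x_2}^2+1+b$ has an eigenvalue $\gamma>1$ with a positive eigenfunction $\phi\le1$, and
$w_\xi(n,x)\ge e^{(1+\gamma)n}\phi(x_2)$. So \eqref{criterion-eq} fails and $\oc(\xi)>2$.
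\end{example}

\begin{example}
\label{sign-ex}
Let $\cH=\ZZ$, $d_1=9$, $d_{-1}=1$, and $f_0=1-u$. Then $\lambda_0(0)=1$ and $\lambda_0(\ln3)=-3$, so $c_0^*(1)<0$.
Let $f=11-u$ at $x=0$ and $f=f_0$ elsewhere. Then (H1) holds. Since $u_t\ge u(1-u)$ at $x=0$, we have
$\oc(1)\ge0>c_0^*(1)$.
\end{example}

\section{Preliminary}

This section provides the estimates used in the proofs. We assume (H0) throughout. The letters $C$ and $\delta$
denote positive constants which may change from line to line.

\subsection{Feynman--Kac formula and comparison principle}

Let $Y_t$, with $Y_0=0$, be the L\'evy process generated by $\cA$. It is a Brownian motion or a compound Poisson
process. Put $Y_t^*=\sup_{s\le t}|Y_s|$. We have $\EE e^{-p\cdot Y_t}=e^{t\psi(p)}$, where $\psi(p)$ equals
$$
d|p|^2,\qquad d\int\kappa(y)(e^{-p\cdot y}-1)\,dy,\qquad \sum_{|k|=1}d_k(e^{-p\cdot k}-1)
$$
in the three cases. In each case $\psi(p)/|p|\to\infty$ as $|p|\to\infty$.

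For every $\alpha>0$ there is $K=K(\alpha)\ge1$ such that
\begin{equation}
\label{tail-eq}
\EE\big[e^{\alpha(t+Y_t^*)}\big]\le e^{Kt},\qquad
\EE\big[e^{\alpha(t+Y_t^*)};\,Y_t^*>Kt\big]\le e^{-\alpha t}\qquad\forall\,t\ge1.
\end{equation}
The first bound follows from Doob's inequality for the martingales $e^{-p\cdot Y_t-t\psi(p)}$, with $p$ on the
coordinate axes. The second follows from the first, used with $\alpha+1$, by Chebyshev's inequality. Also, the law of
$Y_1$ has support $\cH$. By compactness, for any $r,R>0$ there are therefore $\delta,R'>0$ such that
\begin{equation}
\label{support-eq}
\PP\big(|Y_1-y|\le r,\ Y_1^*\le R'\big)\ge\delta\quad\forall\,y\in B_R(0).
\end{equation}

Let $q,h$ be bounded Borel functions. A bounded mild solution of $z_t=\cA z+qz+h$ on $[t-\tau,t]$ satisfies the
Feynman--Kac formula
\begin{equation}
\label{fk-eq}
z(t,x)=\EE\Big[E_\tau\,z(t-\tau,x+Y_\tau)+\int_0^\tau E_s\,h(t-s,x+Y_s)\,ds\Big],\quad
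E_s=e^{\int_0^sq(t-r,x+Y_r)\,dr}.
\end{equation}
By Picard iteration, \eqref{main-eq} has a unique mild solution for every bounded Borel $u_0\ge0$, and this solution
stays in $X^+$ if $u_0\in X^+$. Formula \eqref{fk-eq}, applied to differences, gives the comparison principle. In
particular, $0\le u\le\max\{M_0,\|u_0\|\}$ and solutions are global.

Let $\Phi$ be the time one map of \eqref{main-eq}. Let $U$ and $V$ be those of $z_t=\cA z+az$ and $z_t=\cA z+a_0z$.
By periodicity in time,
$$
U^ng(x)=\EE\big[e^{\int_0^na(-s,x+Y_s)ds}g(x+Y_n)\big],\qquad
w_p(n,x)=\EE\big[e^{-p\cdot Y_n+\int_0^na(-s,x+Y_s)ds}\big].
$$
We obtain $U_B^n$ by keeping only the paths with $x+Y_s\in B$ for $0\le s\le n$. Since $f\le a$, we have
$\Phi^ng\le U^ng$. If $\alpha\ge\|a\|+|p|$, $K=K(\alpha)$, and $a\le a_0+\e$ on $\RR\times B_{Kn}(x)$, then
\eqref{tail-eq} gives
\begin{equation}
\label{clean-eq}
w_p(n,x)\le e^{\e n}w_p^0(n,x)+e^{-\alpha n}.
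\end{equation}

It will be enough to estimate solutions at integer times. Indeed, let $t\in[n,n+1]$, and fix $R$ with
$\PP(Y_1^*\le R)\ge1/2$. By \eqref{fk-eq} with $q=f(t,x,u)$, we have $u(t,x)\ge\delta\inf_{B_R(x)}u(n,\cdot)$, and a
bound $u(n,x)\le be^{-p\cdot x}$ on $\cH$ implies $u(t,x)\le Cbe^{-p\cdot x}$.

\begin{lemma}
\label{iteration-lm}
The following hold for $0<\sigma\le1$, with constants independent of $\sigma$.
\begin{itemize}
\item[(1)] For every $K>0$ there is $C$ such that $\Phi^n(\sigma\one_{Q_k})\ge\sigma e^{-Cn}\one_{Q_{k'}}$
whenever $|k-k'|\le Kn$.
\item[(2)] For every integer $\ell\ge1$ there is $\sigma_\ell>0$ with the following property. If $b>0$ and
$U^\ell\one_{Q_{k_i}}\ge2b\one_{Q_{k_{i+1}}}$ for $i=0,1,\dots$, then
$$
\Phi^{i\ell}(\sigma\one_{Q_{k_0}})\ge\sigma_\ell\min\{1,\sigma b^i\}\one_{Q_{k_i}}\quad\forall\,i\ge0.
$$
\end{itemize}
\end{lemma}

\begin{proof}
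(1) Join $k$ to $k'$ by $n$ steps in $\Gamma$ of length at most $K+2r_0$. Apply \eqref{support-eq} and
\eqref{fk-eq} to each step.

(2) If $0\le g\le\sigma_\ell$, the solution starting from $g$ is at most $\sigma_\ell e^{\ell\|a\|}$ up to time
$\ell$. For small $\sigma_\ell\le1$, \eqref{fk-eq} then gives $\Phi^\ell g\ge\frac12U^\ell g$. The claim follows by
induction, because $b\min\{1,\sigma b^i\}\ge\min\{1,\sigma b^{i+1}\}$ when $\sigma\le1$.
\end{proof}

\subsection{A Harnack type inequality and averaging}

Nonlocal dispersal does not regularize solutions. The following substitute for the Harnack inequality loses an
arbitrarily small exponential factor and holds for all three operators.

\begin{proposition}
\label{harnack-prop}
\leavevmode
\begin{itemize}
\item[(1)] For any $\e,R>0$ there are $\delta,R'>0$ with the following property. Let $B=B_\rho(x_0)$ and
$B'=B_{\rho+R'}(x_0)$, where $x_0\in\cH$ and $0<\rho\le\infty$. Then
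$$
U_{B'}^{n+2}\one_{Q_k}(x)\ge\delta e^{-\e n}\,U_B^n\one_{B_R(k)}(y)
$$
for all $n\ge1$, $k\in\Gamma$, and $|x-y|\le R$. The same holds with $a_0$ in place of $a$.
\item[(2)] Assume (H2). For every $\e>0$ there is $\delta>0$ such that
$U^{n+2}\one_{Q_k}\ge\delta e^{-\e n}V^n\one_{Q_k}$ for all $n\ge1$ and $k\in\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) We may assume that $y\in B$ and that $B_R(k)$ meets $B$, since otherwise the right side vanishes. Choose
$r\in(0,1)$ such that $\|a(\cdot,\cdot+h)-a\|\le\e$ for $h\in B_r(0)$. Translating paths by $h$, we get for $R'\ge1$
$$
U_{B'}^n\one_{B_{R+1}(k)}\ge e^{-\e n}\,U_B^n\one_{B_R(k)}(y)\quad\text{on }B_r(y).
$$
By \eqref{support-eq} there are $\delta_1,R'>0$, depending only on $r$ and $R$, such that
$$
U_{B'}\one_{Q_k}\ge\delta_1\one_{B_{R+1}(k)},\qquad U_{B'}\one_{B_r(y)}(x)\ge\delta_1.
$$
Composing the three inequalities proves (1).

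(2) Take $y_1,\dots,y_m$ from (H2) with $\e/2$. H\"older's inequality in the Feynman--Kac formula gives
$$
e^{-\e n/2}V^n\one_{Q_k}(x)\le\prod_{j=1}^m\big(U^n\one_{Q_k+y_j}(x+y_j)\big)^{1/m}.
$$
Apply (1) with $\e/2$, $\rho=\infty$, and $R=r_0+\max_j|y_j|$. It bounds each $U^n\one_{Q_k+y_j}(x+y_j)$ by
$\delta^{-1}e^{\e n/2}U^{n+2}\one_{Q_k}(x)$.
\end{proof}

\subsection{Growth exponents in periodic media}

The function $\lambda_0$ is convex by H\"older's inequality, and $|\lambda_0-\psi|\le\|a_0\|$. So it is finite and
superlinear. Its Legendre transform
$$
I(v)=\sup_{p\in\RR^N}\big(p\cdot v-\lambda_0(p)\big)
$$
is then also finite, convex, and superlinear. In particular, $I$ is locally Lipschitz. By convex duality there is
$v_0$ with $I(v_0)=\min I=-\lambda_0(0)$, and
$$
I_\xi(s):=\min_{v\cdot\xi=s}I(v)=\sup_{\mu\in\RR}\big(\mu s-\lambda_0(\mu\xi)\big).
$$
From now on we omit the argument $\xi$ of $c_0^*,\mu^*,\gamma^*$ when it is fixed.

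\begin{proposition}
\label{periodic-prop}
Assume $\lambda_0(0)>0$.
\begin{itemize}
\item[(1)] $I_\xi(c_0^*)=0$, and $I_\xi(s)<0$ for $s<c_0^*$ close to $c_0^*$. Moreover, $\cW=\{I<0\}$.
\item[(2)] If $c_0^*>0$, then $\lambda_0(\mu\xi)/\mu$ has a unique minimizer $\mu^*$ in $(0,\infty)$. The function
$I_\xi$ is differentiable at $c_0^*$, with derivative $\mu^*$.
\item[(3)] If $c_0^*>0$, then $\hat c_\xi(\gamma)=c_0^*$ for $\gamma\le\gamma^*$. For $\gamma\ge\gamma^*$ there is a
unique $\mu_\gamma\ge\mu^*$ with $\lambda_0(\mu_\gamma\xi)=\gamma$, and $\hat c_\xi(\gamma)=\gamma/\mu_\gamma$. Both
$\mu_\gamma$ and $\hat c_\xi(\gamma)$ are continuous and strictly increasing on $[\gamma^*,\infty)$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The quotient $\lambda_0(\mu\xi)/\mu$ tends to $\infty$ at both ends of $(0,\infty)$, so it has a minimizer
$\mu^*$. The concave function $\mu c_0^*-\lambda_0(\mu\xi)$ has the local, hence global, maximum $0$ at $\mu^*$. Thus
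$I_\xi(c_0^*)=0$. Also $I_\xi(s)\ge\mu^*(s-c_0^*)$ and $I_\xi(v_0\cdot\xi)<0$. Therefore $v_0\cdot\xi<c_0^*$, and
$I_\xi<0$ on $[v_0\cdot\xi,c_0^*)$ by convexity. It follows that the open convex set $\{I<0\}$ has support function
$c_0^*(\cdot)$, so it equals $\cW$.

(2) Let $P_\mu g=e^{\mu x\cdot\xi}V(e^{-\mu x\cdot\xi}g)$ act on continuous $\Gamma$-periodic functions. This
operator depends analytically on $\mu$. For real $\mu$ it is strongly positive by \eqref{support-eq}, and its
spectral radius is $e^{\lambda_0(\mu\xi)}$. It is compact for random and discrete dispersal. For nonlocal dispersal,
convolution with $\kappa(y)e^{-\mu y\cdot\xi}$ is compact on periodic functions. By Duhamel's formula, $P_\mu$ is
then a compact perturbation of multiplication by $\exp(\int_0^1a_0(t,x)dt-d)$. In all cases the essential spectral
radius $r_e$ of $P_\mu$ does not depend on $\mu$.

We use the following form of the Krein--Rutman theorem. If the spectral radius of a strongly positive operator
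exceeds its essential spectral radius, then it is an isolated, algebraically simple eigenvalue
\cite[Chapter V, Sections 4--5]{Sch}. Such an eigenvalue of an analytic family continues analytically, and its
continuation is the only nearby spectrum \cite[Chapter VII, Section 1]{Kat}. Since $\lambda_0$ is continuous,
$\lambda_0(\mu\xi)$ is real analytic in $\mu$ wherever $e^{\lambda_0(\mu\xi)}>r_e$.

Suppose that $\mu_1<\mu_2$ are two minimizers. By convexity, $\lambda_0(\mu\xi)=c_0^*\mu$ on $[\mu_1,\mu_2]$. For all
$\mu>\mu_1$ we have $e^{\lambda_0(\mu\xi)}\ge e^{c_0^*\mu}>e^{\lambda_0(\mu_1\xi)}\ge r_e$. By analyticity,
$\lambda_0(\mu\xi)=c_0^*\mu$ on $(\mu_1,\infty)$, contrary to superlinearity. So $\mu^*$ is unique. The
subdifferential of $I_\xi$ at $c_0^*$ is the interval of maximizers of $\mu c_0^*-\lambda_0(\mu\xi)$, which is
therefore $\{\mu^*\}$.

(3) The convex function $\lambda_0(\mu\xi)-c_0^*\mu$ vanishes at $\mu^*$ and is positive beyond it. Hence
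$\lambda_0(\mu\xi)/\mu$ and $\lambda_0(\mu\xi)$ are strictly increasing on $[\mu^*,\infty)$. Since $\gamma/\mu$
decreases for $\gamma>0$, all the assertions follow.
\end{proof}

\begin{lemma}
\label{cramer-lm}
Put $G_n(k)=\inf_{Q_k}V^n\one_{Q_0}$. For any $v\in\RR^N$ and $\eta>0$ there are $n\ge1$ and $k\in\Gamma$ such that
$|k/n-v|<\eta$ and $G_n(k)\ge e^{-n(I(v)+\eta)}$.
\end{lemma}

\begin{proof}
We have $G_n(k)>0$ by \eqref{support-eq}, and $G_{n+n'}(k+k')\ge G_n(k)G_{n'}(k')$ by periodicity. In particular,
$G_{2nn'}(n'k+nk')\ge G_n(k)^{n'}G_{n'}(k')^n$. So the closure $\mathcal C$ of
$$
\{(k/n,s)\,|\,n\ge1,\ k\in\Gamma,\ s\le n^{-1}\ln G_n(k)\}
$$
is convex. We must show that $(v,-I(v))\in\mathcal C$. If not, a hyperplane strictly separates this point from
$\mathcal C$. It is not vertical, because the points $k/n$ are dense in $\RR^N$. As $\mathcal C$ is unbounded below,
there is $p\in\RR^N$ such that
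$$
\beta:=\sup_{n,k}\frac{p\cdot k+\ln G_n(k)}{n}<p\cdot v-I(v)\le\lambda_0(p).
$$
Let $\e>0$ and $x\in Q_0$. By periodicity and Proposition \ref{harnack-prop}(1),
$$
V^n\one_{Q_{-k}}(x)=V^n\one_{Q_0}(x+k)\le Ce^{\e n}G_{n+2}(k).
$$
With $\alpha=\|a_0\|+|p|+|\beta|+1$ and $K=K(\alpha)$, \eqref{tail-eq} gives
$$
w_p^0(n,x)\le e^{-\alpha n}+Ce^{\e n}\sum_{|k|\le Kn+2r_0}e^{p\cdot k}G_{n+2}(k)\le Cn^Ne^{(\beta+\e)n}.
$$
Since $w_p^0$ is periodic in $x$ and $\e$ is arbitrary, $\lambda_0(p)\le\beta$. This is a contradiction.
\end{proof}

\subsection{A lower bound for the nonlinear equation}

The next estimate says that, until it saturates, a population moves and grows at least as well as in the periodic
medium.

\begin{proposition}
\label{transport-prop}
Assume (H2). For any $\e,K>0$ there is $\delta>0$ such that
$$
\Phi^n(\sigma\one_{Q_k})(x)\ge\delta\min\Big\{1,\ \sigma\exp\Big(-nI\Big(\frac{x-k}{n}\Big)-\e n\Big)\Big\}
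$$
for all $0<\sigma\le1$, $n\ge1$, $k\in\Gamma$, and $|x-k|\le Kn$.
\end{proposition}

\begin{proof}
Fix $v\in\RR^N$ and $\e>0$. By compactness and the continuity of $I$, it suffices to prove the estimate with $I(v)$
in the exponent, for $(x-k)/n$ in some neighborhood of $v$.

Let $\eta\in(0,1)$, and take $(n_1,k_1)$ from Lemma \ref{cramer-lm}. Put $\ell=jn_1+2$ and $h=jk_1$. We have
$V^{jn_1}\one_{Q_k}\ge G_{n_1}(k_1)^j\one_{Q_{k+h}}$. So, if $j$ is large, Proposition \ref{harnack-prop}(2) gives
$$
|h/\ell-v|<\eta,\qquad U^\ell\one_{Q_k}\ge2b\one_{Q_{k+h}}\quad\forall\,k\in\Gamma,\qquad b:=e^{-\ell(I(v)+3\eta)}.
$$
Now let $|(x-k)/n-v|\le\eta$ and $x\in Q_{k'}$. Put $i=\lfloor(1-\eta)n/\ell\rfloor$ and $n'=n-i\ell$. Then
$\max\{1,\eta n\}\le n'\le\eta n+\ell$, and
$$
|k'-ih-k|\le r_0+2\eta n+|v|n'\le(r_0+2+|v|)n'.
$$
Use Lemma \ref{iteration-lm}(1) to pass from $Q_k$ to $Q_{k'-ih}$ in time $n'$, and then Lemma
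\ref{iteration-lm}(2) to reach $Q_{k'}$. We get
$$
\Phi^n(\sigma\one_{Q_k})(x)\ge\sigma_\ell\min\{1,\sigma e^{-C_vn'}b^i\},
$$
where $C_v$ does not depend on $\eta$. Finally,
$$
\ln\big(e^{-C_vn'}b^i\big)\ge-nI(v)-3\eta n-(C_v+|I(v)|)(\eta n+\ell).
$$
It remains to choose $\eta$ with $(3+C_v+|I(v)|)\eta\le\e$.
\end{proof}

\subsection{Contraction between positive solutions}

The following is a local and quantitative counterpart of the decrease of the part metric used in \cite{KoSh}.

\begin{proposition}
\label{contraction-prop}
Let $\tilde f$ be $f$ or $f_0$. Let $u$ and $\tilde u$ be solutions on $[t-\tau,t]\times\cH$ with values in $[0,M]$,
for $f$ and $\tilde f$ respectively. Let $0<R\le\infty$. Suppose that on $[t-\tau,t]\times B_R(x)$ we have
$u,\tilde u\ge\sigma>0$ and $\sup_{0\le s\le M}|f-\tilde f|(\cdot,\cdot,s)\le\eta$. Then
$$
|u-\tilde u|(t,x)\le\frac M\sigma e^{-\nu\sigma\tau}\|(u-\tilde u)(t-\tau,\cdot)\|
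+C_{M,\tau}\big(\eta+\PP(Y_\tau^*>R)\big),
$$
where $\nu=-\sup_{\RR\times\cH\times[0,M]}f_u>0$.
\end{proposition}

\begin{proof}
We suppress $(t,x)$ in $f$. The function $z=u-\tilde u$ solves $z_t=\cA z+qz+h$, where
$$
q=f(u)+\tilde u\int_0^1f_u(\tilde u+sz)\,ds\le f(u)-\nu\tilde u,\qquad h=\tilde u\,(f-\tilde f)(\tilde u).
$$
In \eqref{fk-eq}, the term with $h$ and the paths with $Y_\tau^*>R$ contribute at most
$C_{M,\tau}(\eta+\PP(Y_\tau^*>R))$. Along the other paths $q\le f(u)-\nu\sigma$, and at their endpoints
$|z|\le\sigma^{-1}\|z(t-\tau,\cdot)\|u$. By \eqref{fk-eq} for $u$ itself, they contribute at most
$\sigma^{-1}e^{-\nu\sigma\tau}\|z(t-\tau,\cdot)\|u(t,x)$.
\end{proof}

\section{Existence, Uniqueness, and Stability of Time Periodic Strictly Positive Solutions}

Here we deduce Theorem \ref{positive-thm} from Propositions \ref{transport-prop} and \ref{contraction-prop}. For the
rest of the paper we assume (H0), (H2), and $\lambda_0(0)>0$.

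\begin{lemma}
\label{persistence-lm}
For $0<\sigma<M$ there is $\delta>0$ such that, for any $s\in\RR$, every solution with $\sigma\le u(s,\cdot)\le M$
satisfies $u\ge\delta$ on $[s,\infty)\times\cH$.
\end{lemma}

\begin{proof}
By \eqref{fk-eq}, the infimum of $u$ decreases by at most a fixed factor in one unit of time. So it suffices to bound
$\Phi^n(\sigma)$ from below for $\sigma\le1$. Given $x$ and $n\ge1$, choose $k\in\Gamma$ with $|x-k-nv_0|\le r_0$.
Then $nI((x-k)/n)\le-n\lambda_0(0)+C$. Proposition \ref{transport-prop} with $\e=\lambda_0(0)$ gives
$\Phi^n(\sigma)(x)\ge\delta\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive-thm}]
(1) Apply Lemma \ref{persistence-lm} and Proposition \ref{contraction-prop}, with $\tilde f=f$ and $R=\infty$, to
$u(t,\cdot;M_0)$ and $u(t+m,\cdot;M_0)$. We get $\|\Phi^nM_0-\Phi^{n+m}M_0\|\le Ce^{-\delta n}$ for all $n,m\ge0$.
So $\Phi^nM_0$ converges uniformly to a fixed point of $\Phi$ in $X^+$ with positive infimum. Let $u^*$ be the
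solution starting there. For $f=f_0$ we obtain $u_0^*$, which is $\Gamma$-periodic by the uniqueness proved next.

(2) For the first assertion, let $\tau\to\infty$ in Proposition \ref{contraction-prop}, with $\tilde f=f$ and
$R=\infty$. Now suppose that $0\in\cW$, that is, $I(0)<0$. Let $u\not\equiv0$ be a bounded, continuous, nonnegative
$1$-periodic solution. By \eqref{support-eq} and \eqref{fk-eq}, $u(0,\cdot)=u(1,\cdot)\ge\sigma\one_{Q_0}$ for some
$\sigma\in(0,1]$. Use Proposition \ref{transport-prop} with $K=1$ and $\e=-I(0)/2$, and let $n\to\infty$ with $x$
fixed. We find $u(0,x)=u(n,x)\ge\delta$, where $\delta$ does not depend on $x$. Hence $\inf u>0$ and $u=u^*$.

(3) This follows from Lemma \ref{persistence-lm} and Proposition \ref{contraction-prop}, with $\tilde u=u^*$,
$R=\infty$, and $\tau=t-s$.

(4) Apply Proposition \ref{contraction-prop} to $u^*$ and $u_0^*$ at $(t,x_j)$. Let $j\to\infty$, then
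$R\to\infty$, and then $\tau\to\infty$.
\end{proof}

\section{Spatial Spreading Speeds}

This section contains the proofs of Theorems \ref{criterion-thm}--\ref{feature-thm}. Until the last subsection, we
fix $\xi\in S^{N-1}$, take an arbitrary $u_0\in X^+(\xi)$, and write $u(t,x)=u(t,x;u_0)$. We begin with a lower and an
upper bound for $u$.

\begin{lemma}
\label{lower-lm}
For any $\e,K>0$ there is $\delta\in(0,1]$ such that
$$
u(n,x)\ge\delta\min\{1,e^{-n(I_\xi(s)+\e)}\}\quad\text{whenever}\quad n\ge1,\ \ |s|\le K,\ \ x\cdot\xi\le sn.
$$
\end{lemma}

\begin{proof}
There are $\sigma\in(0,1]$ and $r>0$ such that $u_0(y)\ge\sigma$ for $y\cdot\xi\le-r$. Choose $v$ with $v\cdot\xi=s$
and $I(v)=I_\xi(s)$. These $v$ stay bounded for $|s|\le K$. Choose $k\in\Gamma$ within $r_0$ of
$x-nv-(r+2r_0)\xi$. Then $u_0\ge\sigma\one_{Q_k}$ and $nI((x-k)/n)\le nI_\xi(s)+C$. Now apply Proposition
\ref{transport-prop}.
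\end{proof}

\begin{lemma}
\label{upper-lm}
If $\mu>0$ and $\beta>\max\{0,\Lambda(\xi,\mu)\}$, then $u(t,x)\le Ce^{\beta t-\mu x\cdot\xi}$ on
$[0,\infty)\times\cH$ for some $C$.
\end{lemma}

\begin{proof}
By \eqref{tail-eq}, $w_{2\mu\xi}(n,\cdot)\le e^{Kn}$ for some $K$. Choose $L\ge K/\mu$ and $n_0\ge1$ such that
$$
w_{\mu\xi}(n,x)\le e^{\beta n}\quad\text{for}\quad n\ge n_0,\ \ Ln\le x\cdot\xi\le L(n+1).
$$
Fix $C_1$ such that $u_0(x)\le C_1\min\{e^{-\mu x\cdot\xi},e^{-2\mu x\cdot\xi}\}$ and $\sup u\le C_1e^{-\mu Ln_0}$.
We show by induction on $m$ that $u(m,x)\le C_1e^{\beta m-\mu x\cdot\xi}$. This is clear if $m=0$ or
$x\cdot\xi\le Ln_0$. If $x\cdot\xi\ge Lm$, then
$$
u(m,x)\le U^mu_0(x)\le C_1e^{Km-2\mu x\cdot\xi}\le C_1e^{-\mu x\cdot\xi}.
$$
In the remaining case, $n=\lfloor x\cdot\xi/L\rfloor$ lies in $[n_0,m)$. The induction hypothesis gives
$$
u(m,x)\le U^n[u(m-n,\cdot)](x)\le C_1e^{\beta(m-n)-\mu x\cdot\xi}w_{\mu\xi}(n,x)\le C_1e^{\beta m-\mu x\cdot\xi}.
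$$
This completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{criterion-thm}}

The main point is necessity. We show that any excess linear growth at $\mu^*$ can be collected ahead of the front,
where $u$ is small, and then converted into a lead proportional to time.

\begin{proof}[Proof of Theorem \ref{criterion-thm}]
(1) Lemma \ref{lower-lm} and Proposition \ref{periodic-prop}(1) give $\uc(\xi)\ge c_0^*$. The inequality
$\uc(\xi)\le\oc(\xi)$ follows from the definition, and Lemma \ref{upper-lm} gives the bound on $\oc(\xi)$.

Let $c<c'<\uc(\xi)$. There is $\sigma>0$ such that $u,u^*\ge\sigma$ for $x\cdot\xi\le c't$ and $t\gg1$. For fixed
$\tau,R$ and large $t$, this region contains $[t-\tau,t]\times B_R(x)$ whenever $x\cdot\xi\le ct$. Apply Proposition
\ref{contraction-prop}, and let $t\to\infty$, then $R\to\infty$, and then $\tau\to\infty$. This proves the
convergence to $u^*$.

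(2) Write $c=c_0^*>0$ and $\mu=\mu^*$. By (1), $\Lambda(\xi,\mu)\ge c\mu$, and equality implies $c^*(\xi)=c$. It
remains to derive a contradiction from
$$
\oc(\xi)=c\quad\text{and}\quad\Lambda(\xi,\mu)>c\mu+\eta\quad\text{for some }\eta\in(0,\mu).
$$

{\it Step 1. Choice of constants.} Let $K=K(\|a\|+\mu)$ and $K_1=2K+c+3$. By Proposition \ref{periodic-prop}, there is
$h_0>0$ such that
\begin{equation}
\label{slope-eq}
I_\xi(c+h)\le\Big(\mu+\frac{\eta}{4K_1}\Big)h\quad\forall\,h\in[0,h_0].
\end{equation}
By the definition of $\Lambda$, we can fix $L$ with $(L-K-2)/c-1>2K_1/h_0$, and find points $x_n$ for infinitely many
$n$, such that
$$
x_n\cdot\xi=Ln+O(1),\qquad w_{\mu\xi}(n,x_n)\ge e^{(c\mu+\eta)n}.
$$
Below, $n\to\infty$ through these values. By \eqref{tail-eq}, the paths leaving $B_{Kn}(x_n)$ contribute at most $1$
to $w_{\mu\xi}(n,x_n)$. This ball meets $O(n^N)$ cells, so one of them, $Q_{k_n}$, satisfies
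$$
U^n_{B_{Kn}(x_n)}\one_{Q_{k_n}}(x_n)\ge e^{(c\mu+\eta)n-\mu(x_n-k_n)\cdot\xi-o(n)}.
$$
Let $Q_{k_n'}$ be the cell of $x_n$, and put $B=B_{(K+1)n}(x_n)$. As $\e$ is arbitrary in Proposition
\ref{harnack-prop}(1),
\begin{equation}
\label{gain-eq}
U_B^{n+2}\one_{Q_{k_n}}\ge e^{(c\mu+\eta)n-\mu(x_n-k_n)\cdot\xi-o(n)}\one_{Q_{k_n'}}.
\end{equation}

{\it Step 2. Growth ahead of the front.} Put $m=\lfloor(L-K-2)n/c\rfloor-n$ and $m'=m+n+2$. Then
\begin{equation}
\label{lead-eq}
x_n\cdot\xi-cm'=(K+2)n+O(1).
\end{equation}
For large $n$, the number $z_n=k_n\cdot\xi+r_0-cm$ lies in $[0,K_1n]$, and $z_n/m\le h_0$. Lemma \ref{lower-lm} with
$s=c+z_n/m$ and arbitrary $\e$, together with \eqref{slope-eq}, gives
\begin{equation}
\label{seed-eq}
u(m,\cdot)\ge e^{-\mu(k_n\cdot\xi-cm)-\eta n/4-o(n)}\one_{Q_{k_n}}.
\end{equation}
By \eqref{lead-eq}, $y\cdot\xi-ct\ge n-O(1)$ for $(t,y)\in[m,m']\times B$, while $m\to\infty$ and $m'=O(n)$. Since
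$\oc(\xi)=c$, the supremum of $u$ on this cylinder tends to $0$. So $f(t,y,u)\ge a(t,y)-o(1)$ there, and
\eqref{fk-eq} yields
$$
u(m',\cdot)\ge e^{-o(n)}U_B^{n+2}[u(m,\cdot)].
$$
Combining this with \eqref{gain-eq}--\eqref{seed-eq}, we obtain for large $n$
$$
u(m',\cdot)\ge e^{-bn}\one_{Q_{k_n'}},\qquad b:=\mu(K+2)-\eta/2>0.
$$

{\it Step 3. Recovery to order one.} We have $I_\xi(c)=0$ and $I_\xi'(c)=\mu>b/(K+2)$. So there is $s<c$ with
$-I_\xi(s)>(c-s)b/(K+2)$. We can then choose $\tau>0$ such that
$$
\tau(c-s)<K+2,\qquad -\tau I_\xi(s)>b.
$$
Take $v$ with $v\cdot\xi=s$ and $I(v)=I_\xi(s)$. Put $j=\lfloor\tau n\rfloor$, and choose $y_n\in\cH$ within $r_0$ of
$k_n'+jv$. Proposition \ref{transport-prop}, with $\sigma=e^{-bn}$ and $\e$ small, gives $u(m'+j,y_n)\ge\delta$ for
all large $n$. On the other hand, $m'+j=O(n)$ and
$$
y_n\cdot\xi-c(m'+j)=\big(K+2-\tau(c-s)\big)n+O(1).
$$
Hence $\oc(\xi)>c$, which is the desired contradiction.
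\end{proof}

\subsection{Proof of Theorem \ref{sparse-thm}}

We need two lemmas. The first shows that sparse defects can help a path only through the loops which the path makes.
The weight $e^{-p\cdot x}$ has no effect on a loop.

\begin{lemma}
\label{loop-lm}
Assume (H3). Let $p\in\RR^N$ and $\beta'>\beta>0$, with $\beta\ge\lambda_0(p)$. There are $C,K,R,r>0$ such that
$$
w_p(m,x)\le Ce^{\beta'm}
$$
whenever $m\ge1$ and every $y\in B_{Km}(x)$ satisfies $y\cdot\xi\ge r$ and $\gamma_R(y)\le\beta$.
\end{lemma}

\begin{proof}
Let $K=K(\|a\|+|p|+1)$. It suffices to find $n,R,r$ such that
\begin{equation}
\label{block-eq}
w_p(n,x)\le e^{\beta'n}\quad\text{if}\quad x\cdot\xi\ge r\ \text{ and }\ \gamma_R(x)\le\beta.
\end{equation}
Indeed, the paths leaving $B_{Km}(x)$ contribute at most $1$ to $w_p(m,x)$. For the other paths, use the Markov
property at the multiples of $n$. Each full block contributes a factor at most $e^{\beta'n}$ by \eqref{block-eq}, and
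the last incomplete block contributes a bounded factor.

To prove \eqref{block-eq}, fix $\e\in(0,1)$ with $\beta+(3+4K)\e<\beta'$. Let $\delta,R'$ be given by Proposition
\ref{harnack-prop}(1) for $\e$ and the radius $r_0$. We shall choose a large integer $\ell$, then a large integer
$J$, and then $r$. Put $n=J\ell$ and $R=Kn+R'$. Let $x\in Q_{k_0}$ be as in \eqref{block-eq}, let $B=B_{Kn}(x)$, and
define
$$
g(k,k')=e^{p\cdot(k-k')}\sup_{Q_k}U_B^\ell\one_{Q_{k'}},\quad k,k'\in\Gamma.
$$
By \eqref{tail-eq} and the Markov property,
\begin{equation}
\label{paths-eq}
w_p(n,x)\le1+e^{2|p|r_0}\sum_{k_1,\dots,k_J\in\Gamma}\ \prod_{i=1}^Jg(k_{i-1},k_i).
\end{equation}
Call $k$ {\it clean} if its distance from $D_\e^+$ exceeds $K\ell+2r_0$. If $\ell$ is large, independently of $J$
and $x$, the following hold.
\begin{itemize}
\item[(a)] $g(k,k')\le e^{2K\ell-|k-k'|}$ for all $k,k'$.
\item[(b)] $g(k,k')\le e^{(\beta+2\e)\ell}$ if $k$ is clean.
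\item[(c)] The product of $g$ along any closed chain of $j$ steps is at most $e^{(\beta+2\e)\ell j}$.
\item[(d)] $\sum_{k\in\Gamma}e^{-\e|k|}\le e^{\e\ell}$.
\end{itemize}
For (a), a path from $Q_k$ to $Q_{k'}$ has $|k-k'|\le Y_\ell^*+2r_0$, so \eqref{tail-eq} gives
$e^{|k-k'|}g(k,k')\le Ce^{K\ell}$. For (b), \eqref{clean-eq} gives
$$
g(k,k')\le C\sup_{Q_k}w_p(\ell,\cdot)\le C\big(e^{\e\ell}\|w_p^0(\ell,\cdot)\|+1\big),
$$
and we use $\beta\ge\max\{0,\lambda_0(p)\}$. For (c), Proposition \ref{harnack-prop}(1) gives
$$
U_{B_R(x)}^{\ell+2}\one_{Q_{k'}}\ge\delta e^{-\e\ell}e^{-p\cdot(k-k')}g(k,k')\one_{Q_k}.
$$
Let $\Pi$ be the product of $g$ along a closed chain of $j$ steps through $k$. The factors containing $p$ cancel, so
$U_{B_R(x)}^{(\ell+2)j}\one_{Q_k}\ge(\delta e^{-\e\ell})^j\Pi\,\one_{Q_k}$. Iterating this inequality and using
$\gamma_R(x)\le\beta$, we find $(\delta e^{-\e\ell})^j\Pi\le e^{\beta(\ell+2)j}$. This implies (c) once
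$e^{\e\ell}\ge\delta^{-1}e^{2\beta}$. Property (d) is clear. We now fix $\ell$.

For large $J$, the number of $k$ which are not clean and whose cell meets $B$ is at most
$C_\ell\,\#(D_\e^+\cap B_{2K\ell J}(x))$. By (H3), for every large $J$ there is $r$ such that this number is at most
$\e J$ when $x\cdot\xi\ge r$.

Consider a chain $k_0,\dots,k_J$ with nonzero product. All its cells meet $B$. By erasing loops one at a time, we
partition its steps into closed chains and one chain without repeated vertices. At most $\e J$ steps of the last chain
start at a vertex which is not clean. Apply (a) to these steps, (b) to its other steps, and (c) to the closed chains.
We obtain
$$
\prod_{i=1}^Jg(k_{i-1},k_i)\le\Pi_*:=e^{(\beta+2\e+2K\e)n}.
$$
By (a) and (d), the sum in \eqref{paths-eq} is therefore at most
$$
\Pi_*^{1-\e}\sum_{k_1,\dots,k_J}\prod_{i=1}^Jg(k_{i-1},k_i)^\e
\le\Pi_*\big(e^{2K\e\ell}e^{\e\ell}\big)^J=e^{(\beta+(3+4K)\e)n}.
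$$
This proves \eqref{block-eq} for large $J$.
\end{proof}

The second lemma shows that a distant patch with growth rate above $\gamma^*$ is occupied early.

\begin{lemma}
\label{patch-lm}
Let $c_0^*>0$, $\gamma>\gamma^*$, $0<c<\hat c_\xi(\gamma)$, and $R>0$. There are $\delta,r>0$ such that
$u(n,\cdot)\ge\delta$ on the cell of $y$ whenever $\gamma_R(y)\ge\gamma$ and $r\le y\cdot\xi\le cn$.
\end{lemma}

\begin{proof}
Put $\mu=\mu_\gamma$ and $\e=\gamma-c\mu>0$. Let $s$ be a subgradient of $\mu'\mapsto\lambda_0(\mu'\xi)$ at $\mu$.
Since $\gamma/\mu>c_0^*$,
$$
s\ge\frac{\gamma-c_0^*\mu^*}{\mu-\mu^*}>\frac\gamma\mu>c,\qquad I_\xi(s)=\mu s-\gamma>0.
$$
Let $y\in Q_k$ and $m=\lceil(y\cdot\xi+r_0)/s\rceil$. If $r$ is large, then $1\le m\le n$. By Lemma \ref{lower-lm},
$$
u(m,\cdot)\ge\delta e^{-m(\mu s-\gamma+\e)}\one_{Q_k}.
$$
We have $\|U_{B_R(y)}^j1\|\ge e^{\gamma j}$ for all $j\ge1$. Proposition \ref{harnack-prop}(1), with $\e/2$ and the
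radius $R+r_0$, therefore gives an integer $\ell$, independent of $y$, such that
$U^\ell\one_{Q_k}\ge2e^{(\gamma-\e)\ell}\one_{Q_k}$. Write $n-m=i\ell+j$ with $0\le j<\ell$. Apply Lemma
\ref{iteration-lm}(1) for $j$ steps and then Lemma \ref{iteration-lm}(2), always in the cell $Q_k$. This gives
$$
u(n,\cdot)\ge\delta\min\big\{1,e^{(\gamma-\e)(n-m)-m(\mu s-\gamma+\e)}\big\}\one_{Q_k}.
$$
The exponent equals $\mu(cn-sm)$, which is at least $-\mu(r_0+s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse-thm}]
We omit $\xi$ from $\oc,\uc,\og,\ug,\hat c$.

{\it Step 1. The upper speed.} Let $\mu>0$ and $\beta'>\beta>\max\{\lambda_0(\mu\xi),\og\}$. Note that
$\lambda_0(\mu\xi)\ge c_0^*\mu>0$. Take $C,K,R,r$ from Lemma \ref{loop-lm} with $p=\mu\xi$. We have
$\gamma_R(y)\le\beta$ for $y\cdot\xi\gg1$. So, if $L>K$, the lemma applies to all large $m$ and all $x$ with
$x\cdot\xi\ge Lm$. Hence
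\begin{equation}
\label{Lambda-bound-eq}
\Lambda(\xi,\mu)\le\max\{\lambda_0(\mu\xi),\og\},
\end{equation}
and $c_0^*\le\uc\le\oc\le\hat c(\og)$ by Theorem \ref{criterion-thm}(1). If $\og\le\gamma^*$, these numbers coincide,
which settles case (1).

If $\og>\gamma^*$, let $\gamma^*<\gamma<\og$ and $0<c<\hat c(\gamma)$. There are $R>0$ and points $y_j$ with
$y_j\cdot\xi\to\infty$ and $\gamma_R(y_j)\ge\gamma$. By Lemma \ref{patch-lm},
$u(\lceil y_j\cdot\xi/c\rceil,y_j)\ge\delta$ for large $j$, so $\oc\ge c$. By the continuity of $\hat c$, we conclude
that $\oc=\hat c(\og)$.

{\it Step 2. The lower speed.} We show that $\uc\ge\hat c(\ug)$, which also settles case (2). We may assume that
$\ug>\gamma^*$. Let $\gamma^*<\gamma<\ug$ and $c_0^*<c_1<c_2<c_3<\hat c(\gamma)$. Since $\uc\ge c_0^*$, it suffices
to bound $u(n,x)$ from below for large $n$ and $c_0^*n/2\le x\cdot\xi\le c_1n$.

Choose $\rho>0$ such that $I(v)\le-\lambda_0(0)/2$ for $|v-v_0|\le\rho$. Put $j=\lfloor\tau n\rfloor$, and take
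$x'\in\cH$ within $r_0$ of $x-jv_0$. We fix $\tau\in(0,1)$ so small that, for large $n$ and all the $x$ in question,
$$
c_0^*n/4\le x'\cdot\xi\le c_2(n-j).
$$
Next fix $\theta\in(0,1)$ with $(1+\theta)c_2\le c_3$ and $\theta c_2\le\rho\tau/2$. Since $\gamma<\ug$, there is
$R>0$ such that, for all large $n$ and all these $x$, some $y$ satisfies $|y-x'|\le\theta x'\cdot\xi$ and
$\gamma_R(y)\ge\gamma$. Then
$$
(1-\theta)c_0^*n/4\le y\cdot\xi\le c_3(n-j).
$$
By Lemma \ref{patch-lm}, $u(n-j,\cdot)\ge\delta$ on the cell $Q_k$ of $y$. Moreover, $|(x-k)/j-v_0|\le\rho$ for large
$n$. Proposition \ref{transport-prop} with $\e=\lambda_0(0)/2$ now bounds $u(n,x)$ from below by a positive constant.

{\it Step 3. Nonexistence of the speed.} Suppose that $\max\{\ug,\gamma^*\}<\beta<\og$. Put $\mu=\mu_\beta$ and
$\bar\mu=\mu_{\og}$. By Proposition \ref{periodic-prop}(3) and Step 1, $\mu<\bar\mu$ and
$\beta/\mu<\og/\bar\mu=\oc$. Fix $c_1\in(\beta/\mu,\oc)$, and take $C,K,R,r$ from Lemma \ref{loop-lm} with
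$p=\mu\xi$ and $\beta'=\mu c_1$.

Since $\ug<\beta$, there are $\theta\in(0,1)$ and points $x_j$ such that $\zeta_j:=x_j\cdot\xi\to\infty$ and
$\gamma_R\le\beta$ on $B_{\theta\zeta_j}(x_j)$. Put $\tau=\min\{\theta/K,1/\oc\}$ and
$m_j=\lfloor\tau\zeta_j\rfloor$. For large $j$, Lemma \ref{loop-lm} gives
$$
w_{\mu\xi}(m_j,x_j)\le Ce^{\mu c_1m_j}.
$$
Choose $c_2>\oc>c_3>0$ so close to $\oc$ that
$$
\eta:=1+(c_2-c_1)\tau-c_2/c_3>0.
$$
By \eqref{Lambda-bound-eq}, $\Lambda(\xi,\bar\mu)\le\og<c_2\bar\mu$. Lemma \ref{upper-lm} and the boundedness of $u$
then give
$$
u(t,x)\le C\min\{1,e^{-\bar\mu(x\cdot\xi-c_2t)}\}\le Ce^{-\mu(x\cdot\xi-c_2t)}.
$$
Put $n_j=\lceil\zeta_j/c_3\rceil\ge m_j$. Then
$$
u(n_j,x_j)\le U^{m_j}[u(n_j-m_j,\cdot)](x_j)\le Ce^{\mu(c_2(n_j-m_j)+c_1m_j-\zeta_j)}\le Ce^{-\mu\eta\zeta_j}\to0.
$$
As $x_j\cdot\xi\le c_3n_j$, it follows that $\uc\le c_3<\oc$. This settles case (3).
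\end{proof}

\subsection{Proof of Theorem \ref{feature-thm}}

We now let $u_0$ be as in Theorem \ref{feature-thm} and again write $u(t,x)=u(t,x;u_0,f)$.

\begin{proof}[Proof of Theorem \ref{feature-thm}]
(1) By \eqref{support-eq} and \eqref{fk-eq}, $u(1,\cdot)$ has a uniform positive lower bound on the cells meeting
$S$. Choose compact sets $\cK',\cK''\subset\cW$ such that $\cK'$ is a neighborhood of $\cK$ and $\cK''$ is a
neighborhood of $\cK'$. Proposition \ref{transport-prop} with $\e=-\max_{\cK''}I>0$ gives $u(t,x)\ge\delta$ for
$x\in S+t\cK'$ and $t\gg1$. For fixed $\tau,R$ and large $t$, this region contains $[t-\tau,t]\times B_R(x)$ whenever
$x\in S+t\cK$. We conclude by Proposition \ref{contraction-prop}, as in the proof of Theorem \ref{criterion-thm}(1).

(2) The boundary of $(1+\e)\cW$ is compact, so it is covered by finitely many half spaces
$\{v\,|\,v\cdot\xi_i>(1+\e/2)c_0^*(\xi_i)\}$. Since $0\in\cW$, they cover the whole complement of $(1+\e)\cW$. For
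each $i$, $u_0$ lies below an element of $X^+(\xi_i)$, and $\oc(\xi_i)=c_0^*(\xi_i)>0$ by Theorem
\ref{criterion-thm}(2). The comparison principle gives the result.

(3) Put $\tilde u(t,x)=u(t,x;u_0,f_0)$. Both $u$ and $\tilde u$ take values in $(0,M]$ for $t>0$. By \eqref{fk-eq},
$e^{-C_0t}\le u/\tilde u\le e^{C_0t}$ for some $C_0$. By (1), applied to $f$ and to $f_0$, there are $c\in(0,1)$ and
$t_0,\sigma>0$ such that $u,\tilde u\ge\sigma$ for $|x|\le ct$ and $t\ge t_0$. For $t\ge t_0$ put
$$
b(t)=\max\{2,2M/\sigma,e^{C_0t_0}\}\exp\Big(\int_{t_0}^t\omega(cs)\,ds\Big),\qquad z=u-b\tilde u.
$$
Then $z(t_0,\cdot)\le0$ and $z_t=\cA z+F$, where, with $(t,x)$ suppressed in $f$ and $f_0$,
$$
F=zf(u)+b\tilde u\,\big[f(u)-f_0(\tilde u)-\omega(ct)\big].
$$
The bracket is bounded. It is nonpositive where $|x|\ge ct$ and $u\ge\tilde u$, because there
$f(u)\le f_0(u)+\omega(ct)\le f_0(\tilde u)+\omega(ct)$. At all other points $u\le b\tilde u/2$, so that
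$b\tilde u\le2|z|$. Hence $F\le C|z|$ everywhere. We may thus write $F=qz+h$ with $q=C\,{\rm sgn}\,z$ and $h\le0$,
and \eqref{fk-eq} gives $z\le0$. So $u\le b\tilde u$ for $t\ge t_0$. Exchanging $f$ and $f_0$ gives
$\tilde u\le bu$. Since $\int_{t_0}^t\omega(cs)\,ds\le c^{-1}\int_0^t\omega(r)\,dr$, the proof is complete.
\end{proof}

\end{document}
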